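\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem, hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[Survival with endogenous dividends]{A Sharp Threshold for Survival in Asset Markets with Endogenous Dividends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A survival strategy keeps an investor's share of market wealth bounded away from zero, whatever the other investors do. When long-lived assets pay exogenous dividends, the generalized Kelly rule is such a strategy. We study the existence problem when dividends increase with the wealth invested in the asset, with elasticity at most $\alpha$. Our main result is that every such market has a survival strategy if and only if $\alpha \leq 1/2$. The strategy we construct tilts the Kelly rule according to the investor's own holdings, and it forces prices to converge to fundamental values. Some such reaction is necessary: for every $\alpha > 0$ there is a market in which every strategy that ignores the history of play, the Kelly rule included, can be driven out. For i.i.d.~dividends, in contrast, the Kelly rule survives and is globally evolutionarily stable for every $\alpha < 1$.
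\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
A central question of evolutionary finance is whether an investor can protect a positive share of market wealth against arbitrary competitors. We consider this question for long-lived assets whose dividends respond to investment. In this setting, we:
\begin{itemize}
\item construct a survival strategy whenever the elasticity of dividends is at most $1/2$;
\item prove that the constant $1/2$ cannot be increased, and that the Kelly rule can fail at every positive elasticity; and
\item prove global stability of the Kelly rule for i.i.d.~dividends.
\end{itemize}

We first describe the model, which is the asset market game of \cite{AEHX11} with the dividend feedback of \cite{AEHPS21}. Let $\Delta_K$ be the set of probability vectors in $\mathbb{R}^K$, and let $\Delta_K^{\circ}$ consist of those with positive entries. We work on a filtered probability space $(\Omega, \cF, (\cF_t)_{t \geq 0}, \mathbb{P})$ in discrete time and write $\bE_t = \bE[\,\cdot \mid \cF_t]$.

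\begin{definition}[Market] \label{def:market}
Let $\alpha \in [0, 1)$ and $K \geq 2$. A market with $K$ assets and elasticity at most $\alpha$ consists of a number $\rho \in (0, 1)$ and random functions $D_{t,k}: (0, 1] \to [0, \infty)$, for $t \geq 1$ and $1 \leq k \leq K$, such that $D_{t,k}(z)$ is $\cF_t$-measurable and:
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item\label{A1} $D_{t,k}(z)$ is nondecreasing and $z^{-\alpha} D_{t,k}(z)$ is nonincreasing in $z$.
\item\label{A2} $\sum_j D_{t,j}(1) > 0$, and there is a constant $\delta > 0$ with
\[
\bE_t \Bigg[ \frac{D_{t+1,k}(1)}{\sum_j D_{t+1,j}(1)} \Bigg] \geq \delta \quad \text{for all } t \geq 0 \text{ and all } k.
\]
\end{enumerate}
We put $\eps \coloneqq 1 - \rho$ and define the relative dividends by
\[
R_{t,k}(p) \coloneqq \frac{D_{t,k}(p_k)}{\sum_j D_{t,j}(p_j)}, \quad p \in \Delta_K^{\circ}.
\]
The market is i.i.d.~if $(D_{t+1,k})_k$ is independent of $\cF_t$ and its law does not depend on $t$.
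\end{definition}

Here $D_{t+1,k}(z)$ is the dividend of asset $k$ at date $t + 1$ if the fraction $z$ of market wealth was invested in it at date $t$. For a positive differentiable function, \ref{A1} says that $0 \leq z D'(z)/D(z) \leq \alpha$. The basic example is $D_{t,k}(z) = c_{t,k} z^{\alpha}$ with random coefficients, and $\alpha = 0$ is the case of exogenous dividends. Condition \ref{A2} prevents an asset from becoming negligible. No stationarity or Markov property is assumed.

There are $N \geq 2$ investors with nonrandom initial {\it market shares} $(r_0^i)_i \in \Delta_N^{\circ}$. At date $t$, they simultaneously choose {\it portfolios} $\lambda_t^i \in \Delta_K$. The {\it prices} $p_t$, {\it holdings} $x_t^i$ and market shares $r_t^i$ satisfy
\begin{equation} \label{eqn:dynamics}
p_t = \sum_{i = 1}^N r_t^i \lambda_t^i, \qquad x_{t,k}^i = \frac{r_t^i \lambda_{t,k}^i}{p_{t,k}}, \qquad r_{t+1}^i = \big\langle \rho p_{t+1} + \eps R_{t+1}(p_t), x_t^i \big\rangle.
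\end{equation}
The first two equations clear the market when each asset is in unit supply and total wealth is normalized to one. The third says that wealth consists of resale value and dividends, in the aggregate proportions $\rho$ and $\eps$.

\begin{definition}[Strategies and survival] \label{def:survival} { \ }
\begin{enumerate}
\item[(i)] A strategy specifies $\lambda_t^i$ as a jointly measurable function of the information $\cF_t$, the initial shares, and the portfolios of all investors at dates up to $t - 1$. It has lag $d \geq 1$ if it uses only the portfolios at dates up to $t - d$. It is basic if it is simply an adapted process.
\item[(ii)] A profile of strategies is admissible if $p_t \in \Delta_K^{\circ}$ for all $t$.
\item[(iii)] A strategy of investor $1$ is a survival strategy if $\inf_t r_t^1 > 0$ almost surely, for all initial shares and every admissible profile containing it.
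\end{enumerate}
\end{definition}

Every strategy has lag $1$, and a basic strategy has lag $d$ for every $d$. Since the shares add up to one, survival means that the ratio of any rival's wealth to that of investor $1$ stays bounded. For this reason survival strategies are also called {\it unbeatable}.

\subsection{Summary of results and organization}
Our main result identifies the largest amount of feedback under which survival can always be guaranteed.

\begin{theorem}[Sharp threshold] \label{thm:main}
Let $\alpha \in [0, 1)$.
\begin{itemize}
\item[(i)] Every market with elasticity at most $\alpha$ has a survival strategy if and only if $\alpha \leq 1/2$.
\item[(ii)] Every market with elasticity at most $\alpha$ has a basic survival strategy if and only if $\alpha = 0$.
\end{itemize}
\end{theorem}

The ``if'' part of (ii) is the theorem of Amir, Evstigneev, Hens and Xu \cite{AEHX11}: for exogenous dividends satisfying \ref{A2}, the Kelly rule (Definition \ref{def:Kelly}) is a survival strategy. The other three implications are proved here, without using that theorem. After collecting elementary properties of the game in Section \ref{sec:properties}, we proceed as follows.
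\begin{itemize}
\item In Section \ref{sec:tilt} we construct a survival strategy for $\alpha \leq 1/2$ (Theorem \ref{thm:existence}). The proof uses a supermartingale built from a harmonic mean of the holdings. It also shows that one investor using this strategy, however small initially, makes prices converge to the Kelly rule.
\item In Section \ref{sec:iid} we show that, in i.i.d.~markets, the Kelly rule itself survives and is globally stable for all $\alpha < 1$ (Theorem \ref{thm:iid}).
\item In Section \ref{sec:nonexistence} we construct, for $\alpha > 1/(d + 1)$, a market in which every strategy with lag $d$ can be driven out exponentially fast (Theorem \ref{thm:nonexistence}). The case $d = 1$ gives the ``only if'' part of (i), and large $d$ gives that of (ii).
\end{itemize}
Section \ref{sec:conclusion} lists some questions that remain open.

\subsection{Survival in evolutionary finance} \label{sec:literature}
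The subject goes back to the work of Kelly \cite{K56} and Breiman \cite{B61} on repeated bets at given odds. Blume and Easley \cite{BE92} let the competing investors determine the prices. For long-lived assets with exogenous dividends, Evstigneev, Hens and Schenk-Hopp\'{e} proved that the generalized Kelly rule is locally stable in Markov markets \cite{EHS06}, and globally stable among constant portfolios in i.i.d.~markets \cite{EHS08}. Survival against arbitrary strategies was then established in \cite{AEHX11}.

Extending the theory to dividends that depend on investment is among the problems raised in the survey \cite{EHS16}. The work closest to ours is that of Amir, Evstigneev, Hens, Potapova and Schenk-Hopp\'{e} \cite{AEHPS21}, who introduced this feedback for long-lived assets and identified a strategy that is {\it locally} evolutionarily stable.\footnote{We do not claim that \ref{A1}--\ref{A2} contain, or are contained in, the hypotheses of \cite{AEHPS21}.} Local stability concerns small invaders of a market dominated by that strategy, and gives no guarantee against a large rival. Endogenous payoffs of short-lived assets were studied in \cite{EHV23, ETVZ23}; in particular, \cite{ETVZ23} constructs a survival strategy for affine payoffs. The working paper \cite{EHVZ23} also reports a survival strategy in a framework with endogenous payoffs.\footnote{We know \cite{EHVZ23} only from its abstract, and cannot exclude an overlap with the i.i.d.~result in Theorem \ref{thm:iid}. By Theorem \ref{thm:nonexistence} and Remark \ref{rmk:affine}, no existence theorem for the game \eqref{eqn:dynamics} can cover all concave, or even all affine, dividend functions.}

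The winning rival in our counterexample manipulates a price in order to change a dividend. This economic mechanism is familiar from models with asymmetric information, see for example \cite{GG08}, although the mathematics there is different.

\section{The market game: basic properties} \label{sec:properties}

\subsection{Dynamics}
The system \eqref{eqn:dynamics} is implicit, since $p_{t+1}$ and $r_{t+1}^i$ depend on each other. The following observation is standard (cf.~\cite{AEHX11}).

\begin{lemma}[Well-posedness] \label{lem:well.posed}
As long as the prices are strictly positive, a profile of strategies determines a unique adapted solution of \eqref{eqn:dynamics}. If $\lambda_t^1 \in \Delta_K^{\circ}$ for all $t$, then the profile is admissible and $x_{t,k}^1 \in (0, 1]$ for all $t$ and $k$.
\end{lemma}
\begin{proof}
Given the solution up to date $t$, we have $\sum_i x_{t,k}^i = 1$. Hence
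\[
p \mapsto \sum_i \big\langle \rho p + \eps R_{t+1}(p_t), x_t^i \big\rangle \lambda_{t+1}^i
\]
maps $\Delta_K$ into itself and is a $\rho$-contraction for the $\ell^1$ norm. Its unique fixed point is $p_{t+1}$, which determines $r_{t+1}^i$. If $x_t^1$ and $\lambda_{t+1}^1$ are strictly positive, then so are $r_{t+1}^1$, $p_{t+1}$ and $x_{t+1}^1$. The second claim follows by induction.
\end{proof}

By \ref{A1}, each $D_{t,k}$ is continuous and is either positive or identically zero. Let $p, q \in \Delta_K^{\circ}$, and write $\xi_k = p_k/q_k$ and $w = R_{t+1}(q)$. Taking $g_k = D_{t+1,k}(p_k)/D_{t+1,k}(q_k)$, or $g_k = 1$ if $D_{t+1,k} \equiv 0$, we obtain
\begin{equation} \label{eqn:g}
R_{t+1,k}(p) = \frac{w_k g_k}{\sum_j w_j g_j}, \quad \text{where $g_k$ lies between $1$ and $\xi_k^{\alpha}$}.
\end{equation}
Moreover, $z^{\alpha} D_{t,k}(1) \leq D_{t,k}(z) \leq D_{t,k}(1)$. So \ref{A2} gives
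\begin{equation} \label{eqn:R.lower}
\bE_t R_{t+1,k}(p) \geq \delta p_k^{\alpha} \quad \text{for $\cF_t$-measurable } p \in \Delta_K^{\circ}.
\end{equation}

\subsection{The Kelly rule}
\begin{definition}[Kelly rule] \label{def:Kelly}
A Kelly rule is an adapted process $(q_t)$ with values in $\Delta_K^{\circ}$ such that
\begin{equation} \label{eqn:Kelly}
q_t = \bE_t \big[ \rho q_{t+1} + \eps R_{t+1}(q_t) \big], \quad t \geq 0.
\end{equation}
\end{definition}

A Kelly rule can be used as a basic strategy. It can also be read as a system of fundamental values, because $q_t$ is the expected discounted sum of the relative dividends paid when prices follow $(q_t)$. By \eqref{eqn:R.lower} we have $q_{t,k} \geq \eps \delta q_{t,k}^{\alpha}$, so
\begin{equation} \label{eqn:c0}
q_{t,k} \geq c_0 \coloneqq (\eps \delta)^{1/(1 - \alpha)}.
\end{equation}
The next proposition is proved in Appendix \ref{app:Kelly}.

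\begin{proposition}[Existence of the Kelly rule] \label{prop:Kelly} { \ }
\begin{itemize}
\item[(i)] A market with elasticity at most $1/2$ has a unique Kelly rule.
\item[(ii)] An i.i.d.~market with elasticity at most $\alpha < 1$ has a constant Kelly rule, that is, a vector $q \in \Delta_K^{\circ}$ with $q = \bE R_1(q)$.
\end{itemize}
\end{proposition}

\subsection{Selection when prices converge}
Fix a Kelly rule. If prices were equal to it, the share of investor $i$ would be multiplied at each step by
\[
Z_{t+1}^i \coloneqq \sum_k \lambda_{t,k}^i \frac{\rho q_{t+1,k} + \eps R_{t+1,k}(q_t)}{q_{t,k}} \in [\rho c_0, 1/c_0].
\]
Since $\bE_t Z_{t+1}^i = 1$, the quantity $\Gamma_t^i \coloneqq -\bE_t \log Z_{t+1}^i$ is nonnegative by Jensen's inequality. Its time average is the rate of extinction.

\begin{proposition}[Rate of extinction] \label{prop:extinction}
In any admissible profile with $p_t - q_t \to 0$ almost surely, every investor $i$ satisfies
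\[
\lim_{t \to \infty} \frac{1}{t} \Big( \log r_t^i + \sum_{s < t} \Gamma_s^i \Big) = 0 \quad \text{almost surely}.
\]
\end{proposition}
\begin{proof}
By \eqref{eqn:c0}, $p_{t,k}/q_{t,k} \to 1$, so the factors $g_k$ in \eqref{eqn:g} tend to $1$. Comparing
\begin{equation} \label{eqn:growth}
\frac{r_{t+1}^i}{r_t^i} = \sum_k \lambda_{t,k}^i \frac{\rho p_{t+1,k} + \eps R_{t+1,k}(p_t)}{p_{t,k}}
\end{equation}
term by term with $Z_{t+1}^i$, we get $\log (r_{t+1}^i/r_t^i) - \log Z_{t+1}^i \to 0$. The variables $\log Z_{t+1}^i + \Gamma_t^i$ are bounded martingale differences, so their averages tend to zero almost surely.
\end{proof}

\section{Existence theorems} \label{sec:existence}
From now on we omit the superscript of investor $1$. We also write
\[
\psi(z) \coloneqq z - 1 - \log z \geq 0, \quad z > 0.
\]

\subsection{Via a tilted Kelly rule} \label{sec:tilt}

\begin{theorem}[Survival for elasticity at most $1/2$] \label{thm:existence}
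Consider a market with elasticity at most $1/2$, and let $(q_t)$ be its Kelly rule. The strategy in Definition \ref{def:tilted} below is a survival strategy. Every profile containing it is admissible and satisfies, almost surely,
\[
\sum_{t \geq 0} |\lambda_t - q_t|^2 < \infty \quad \text{and} \quad p_t - q_t \to 0.
\]
In particular, $r_t^i \to 0$ exponentially fast, almost surely on the event where $\liminf_t t^{-1} \sum_{s < t} \Gamma_s^i > 0$.
\end{theorem}

The difficulty is that $\lambda_t$ must be chosen before $p_t$ is known, while $p_t$ affects both the new holdings and the next dividends. The proof has three steps:
\begin{enumerate}
\item[1.] Define the strategy by a finite-dimensional equation.
\item[2.] Bound the dividend income by an inequality that holds for all dividend functions allowed by \ref{A1}.
\item[3.] Construct a supermartingale. The equation in Step 1 makes the unknown price cancel from the bound on its drift.
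\end{enumerate}

\medskip

{\it Step 1.} Suppose that the investor has used strictly positive portfolios before date $t$. Define the {\it dividend share} $a_t$ and the {\it endowment} $e_t$ by
\[
a_t \coloneqq \langle R_t(p_{t-1}), x_{t-1} \rangle, \qquad e_{t,k} \coloneqq \rho x_{t-1,k} + \eps a_t,
\]
with the convention $x_{-1,k} = a_0 = r_0$. These numbers lie in $(0, 1]$. They are determined by $\cF_t$, the initial shares and the portfolios before date $t$, so a strategy may use them. Since the prices add up to one, \eqref{eqn:dynamics} gives
\begin{equation} \label{eqn:budget}
r_t = \langle p_t, e_t \rangle \geq \eps a_t.
\end{equation}
Let $\theta \in (0, 1)$ be defined by $1/\theta = 1 + \eps/2$.

\begin{lemma}[The tilt] \label{lem:tilt}
Let $q, \bar{w} \in \Delta_K^{\circ}$ with $\eps \bar{w}_k \leq q_k$ for all $k$, and let $e \in (0, \infty)^K$. For $b \in [0, \infty)^K$ with $\langle q, b \rangle = 1$, put
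\[
M(b) \coloneqq \sum_k q_k b_k^2 \geq 1, \qquad T_k(b) \coloneqq \Big( q_k - \frac{\eps}{2} \bar{w}_k \Big) b_k + \frac{\eps}{2} \Big( \bar{w}_k + \frac{q_k b_k^2}{M(b)} \Big).
\]
There is a strictly positive such $b$ for which, with some $\gamma > 0$,
\begin{equation} \label{eqn:tilt}
T_k(b) = \gamma\, q_k e_k^{\theta} b_k^2, \quad k = 1, \ldots, K.
\end{equation}
It can be chosen as a Borel function $b(q, \bar{w}, e)$.
\end{lemma}
\begin{proof}
Each $T_k$ is continuous and positive on the compact convex set $B = \{b \geq 0 : \langle q, b \rangle = 1\}$. Map $b \in B$ to the point of $B$ proportional to the vector with entries $(T_k(b)/(q_k e_k^{\theta}))^{1/2}$. By Brouwer's theorem this map has a fixed point, which is strictly positive and satisfies \eqref{eqn:tilt}. As a function of $(q, \bar{w}, e)$, the set of fixed points is locally bounded and has a closed graph. It therefore has a Borel selection by the Kuratowski--Ryll-Nardzewski theorem \cite[Chapter 18]{AB06}.
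\end{proof}

\begin{definition}[Tilted Kelly rule] \label{def:tilted}
Let $\bar{w}_t \coloneqq \bE_t R_{t+1}(q_t)$ and $b_t \coloneqq b(q_t, \bar{w}_t, e_t)$. The tilted Kelly rule is the strategy
\[
\lambda_{t,k} \coloneqq q_{t,k} b_{t,k}.
\]
\end{definition}

Lemma \ref{lem:tilt} applies by \eqref{eqn:R.lower} and \eqref{eqn:Kelly}. The portfolios are strictly positive, so admissibility follows from Lemma \ref{lem:well.posed}. If $e_t$ is a constant vector, then $b = (1, \ldots, 1)$ solves \eqref{eqn:tilt}. Informally, the tilt moves weight toward the assets of which the investor currently owns little.

\medskip

{\it Step 2.} The following inequality is where the exponent $1/2$ enters the drift estimate.

\begin{lemma}[Dividend inequality] \label{lem:dividend}
Let $w \in \Delta_K$, $b, u \in (0, \infty)^K$ and $M, S > 0$. Suppose that $g_k$ lies between $1$ and $b_k \sqrt{u_k/S}$ for each $k$, and let
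\[
Y \coloneqq \frac{\sum_k w_k g_k}{\sum_k w_k g_k/(b_k u_k)}.
\]
Then
\begin{equation} \label{eqn:dividend}
\log Y \leq \log M - \frac{1}{2} \log S + \frac{1}{2} \Bigg[ \sum_k w_k \Big( \frac{b_k}{M} + u_k + b_k u_k \Big) + \frac{S}{M} - 4 \Bigg].
\end{equation}
\end{lemma}
\begin{proof}
Put $\kappa = \sqrt{S/M}$ and
\[
\Lambda_k \coloneqq \frac{1}{2} \log M + \frac{1}{2} \Big( \frac{b_k}{M} + u_k + b_k u_k - 3 \Big).
\]
The right side of \eqref{eqn:dividend} equals $\sum_k w_k \Lambda_k + \frac{1}{2} \psi(\kappa^2)$. By the definition of $Y$, we have $\sum_k w_k g_k (1 - Y/(b_k u_k)) = 0$. Hence it suffices to prove that, for each $k$,
\begin{equation} \label{eqn:pointwise}
\log Y + \kappa g_k \Big( 1 - \frac{Y}{b_k u_k} \Big) \leq \Lambda_k + \frac{1}{2} \psi(\kappa^2).
\end{equation}
For fixed $Y$ the left side is affine in $g_k$, so we only need to check the two endpoints. We drop the index $k$ and use $\log Y - cY \leq -1 - \log c$ for $c > 0$.

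{\it Case 1.} $g = 1$. The left side of \eqref{eqn:pointwise} is at most $\log (bu) + \psi(\kappa)$. Now
\[
\log (bu) = \frac{1}{2} \Big( \log M + \log \frac{b}{M} + \log u + \log (bu) \Big) \leq \Lambda,
\]
and $\frac{1}{2} \psi(\kappa^2) - \psi(\kappa) = \frac{1}{2} (\kappa - 1)^2 \geq 0$.

{\it Case 2.} $g = b \sqrt{u/S}$. The left side of \eqref{eqn:pointwise} is
\[
b \sqrt{\frac{u}{M}} + \log Y - \frac{Y}{\sqrt{uM}} \leq \frac{1}{2} \Big( \frac{b}{M} + bu \Big) - 1 + \frac{1}{2} \log (uM) \leq \Lambda. \qedhere
\]
\end{proof}

{\it Step 3.} Let the investor use the tilted Kelly rule against arbitrary rivals. Define
\[
X_t \coloneqq \sum_k \frac{q_{t,k}}{x_{t-1,k}}, \qquad \Psi_t \coloneqq \rho \log X_t - \eps \log a_t.
\]
Both terms of $\Psi_t$ are nonnegative, and $\Psi_0 = -\log r_0$. We also let
\[
M_t \coloneqq \sum_k q_{t,k} b_{t,k}^2, \qquad V_t \coloneqq \log X_t - \frac{1}{\theta} \log \sum_k q_{t,k} x_{t-1,k}^{-\theta}.
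\]
By Jensen's inequality, $M_t \geq 1$ and $V_t \geq 0$.

\begin{proposition}[Drift] \label{prop:drift}
For every $t \geq 0$,
\begin{equation} \label{eqn:drift}
\bE_t \Psi_{t+1} \leq \Psi_t - \frac{\eps^2}{2} \log M_t - \rho V_t.
\end{equation}
\end{proposition}
\begin{proof}
We omit the subscript $t$ from $p, q, r, a, b, e, \bar{w}$ and $M$. Write $\xi_k = p_k/q_k$, and introduce the $\cF_t$-measurable quantities
\[
J \coloneqq \sum_k p_k e_k^{\theta}, \qquad Q \coloneqq \sum_k q_k e_k^{\theta} b_k^2, \qquad S \coloneqq \frac{Q}{J}, \qquad u_k \coloneqq \frac{S \xi_k}{b_k^2}.
\]
Then $\sum_k q_k b_k^2 u_k = S$ and $\sum_k q_k e_k^{\theta} b_k^2 u_k = SJ = Q$. So \eqref{eqn:tilt} gives, whatever the price $p$ is,
\begin{equation} \label{eqn:cancel}
\sum_k T_k(b) u_k = \gamma Q = \sum_k T_k(b) = 1 + \eps - \frac{\eps}{2} \langle \bar{w}, b \rangle.
\end{equation}

The new holdings are $x_{t,k} = r b_k/\xi_k = rS/(b_k u_k)$. Since $\sqrt{\xi_k} = b_k \sqrt{u_k/S}$, the factors $g_k$ in \eqref{eqn:g} satisfy the hypothesis of Lemma \ref{lem:dividend} with $w = R_{t+1}(q)$. In the notation of that lemma, $a_{t+1} = rS/Y$. Therefore
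\[
\Psi_{t+1} = -\log (rS) + \rho \log \sum_k q_{t+1,k} b_k u_k + \eps \log Y.
\]
We apply $\log z \leq z - 1$ to the second term and \eqref{eqn:dividend} to the third. Taking conditional expectations and using $\rho \bE_t q_{t+1} = q - \eps \bar{w}$, we find
\begin{equation} \label{eqn:drift.1}
\bE_t \Psi_{t+1} \leq -\log r - \frac{1}{\theta} \log S + \eps \log M + I,
\end{equation}
where
\begin{align*}
I &= \sum_k (q_k - \eps \bar{w}_k) b_k u_k - \rho + \frac{\eps}{2} \Bigg[ \sum_k \bar{w}_k \Big( \frac{b_k}{M} + u_k + b_k u_k \Big) + \frac{S}{M} - 4 \Bigg] \\
&= \sum_k T_k(b) u_k + \frac{\eps}{2M} \langle \bar{w}, b \rangle - 1 - \eps \\
&= -\frac{\eps}{2} \Big( 1 - \frac{1}{M} \Big) \langle \bar{w}, b \rangle \leq 0.
\end{align*}
The second equality uses $S = \sum_k q_k b_k^2 u_k$, and the third uses \eqref{eqn:cancel}. By \eqref{eqn:budget} and Jensen's inequality, $J \leq r^{\theta}$. As $SJ = Q$, it follows from \eqref{eqn:drift.1} that
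\begin{equation} \label{eqn:drift.2}
\bE_t \Psi_{t+1} \leq -\frac{1}{\theta} \log Q + \eps \log M.
\end{equation}

It remains to bound $Q$ from below. Let $W = \sum_k q_k x_{t-1,k}^{-\theta}$. Concavity gives $e_k^{\theta} \geq \rho x_{t-1,k}^{\theta} + \eps a^{\theta}$, and the Cauchy--Schwarz inequality gives
\[
W \sum_k q_k b_k^2 x_{t-1,k}^{\theta} \geq \langle q, b \rangle^2 = 1.
\]
Hence
\[
Q \geq \rho W^{-1} + \eps a^{\theta} M \geq W^{-\rho} (a^{\theta} M)^{\eps}.
\]
Since $\theta^{-1} \log W = \log X_t - V_t$, this means that
\[
-\frac{1}{\theta} \log Q \leq \Psi_t - \rho V_t - \Big( \eps + \frac{\eps^2}{2} \Big) \log M.
\]
Substituting into \eqref{eqn:drift.2} proves \eqref{eqn:drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By Proposition \ref{prop:drift}, $(\Psi_t)$ is a nonnegative supermartingale, so $\sup_t \Psi_t < \infty$ almost surely. By \eqref{eqn:budget},
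\[
r_t \geq \eps a_t \geq \eps \exp(-\Psi_t/\eps).
\]
This proves survival.

Taking expectations in \eqref{eqn:drift} and summing, we see that $\sum_t \log M_t$ and $\sum_t V_t$ are finite almost surely. Since
\[
M_t - 1 = \sum_k q_{t,k} (b_{t,k} - 1)^2 \geq |\lambda_t - q_t|^2,
\]
the series $\sum_t |\lambda_t - q_t|^2$ converges. Also, $b_{t,k} \to 1$ by \eqref{eqn:c0}.

Next, let $y_{t,k} = 1/(X_t x_{t-1,k})$. Then $\sum_k q_{t,k} y_{t,k} = 1$ and
\[
\sum_k q_{t,k} \big[ 1 + \theta (y_{t,k} - 1) - y_{t,k}^{\theta} \big] = 1 - \exp(-\theta V_t) \to 0.
\]
The function in brackets is convex and nonnegative, and vanishes only at $1$. By \eqref{eqn:c0}, $y_{t,k} \to 1$ for every $k$, and so $x_{t,k}/x_{t,j} \to 1$ for all $j, k$. Thus the ratio of any two of the numbers $p_{t,k}/q_{t,k} = r_t b_{t,k}/x_{t,k}$ tends to $1$. Their average with weights $q_t$ equals $1$, so $p_t - q_t \to 0$. The last assertion follows from Proposition \ref{prop:extinction}.
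\end{proof}

\subsection{Via the Kelly rule in i.i.d.~markets} \label{sec:iid}
When the Kelly rule is constant, no tilt is needed and the elasticity may exceed $1/2$. The logarithmic Lyapunov function below comes from the exogenous theory \cite{EHS08, AEHX11}. The feedback is controlled by inequality \eqref{eqn:iid.pointwise}.

\begin{theorem}[Global stability in i.i.d.~markets] \label{thm:iid}
Consider an i.i.d.~market with elasticity at most $\alpha < 1$, and let investor $1$ use a constant Kelly rule $q$.
\begin{itemize}
\item[(i)] This is a survival strategy, and $p_t \to q$ almost surely against arbitrary rivals.
\item[(ii)] Suppose that the random variables $R_{1,1}(q), \ldots, R_{1,K}(q)$ are linearly independent. If each rival uses a constant portfolio different from $q$, then $r_t \to 1$ exponentially fast almost surely, for all initial shares.
\end{itemize}
\end{theorem}
\begin{proof}
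(i) Write $\xi_{t,k} = p_{t,k}/q_k$, so that $x_{t,k} = r_t/\xi_{t,k}$. Let
\[
\Phi_t \coloneqq -\rho \sum_k q_k \log x_{t,k} - \eps \log r_t = -\log r_t + \rho \sum_k q_k \log \xi_{t,k}.
\]
Then $\Phi_t \geq -\eps \log r_t \geq 0$. Fix $t$ and define $Y$ by $1/Y = \sum_k R_{t+1,k}(p_t)/\xi_{t,k}$. By \eqref{eqn:growth} and concavity of the logarithm,
\[
\log \frac{r_{t+1}}{r_t} = \log \Big( \rho \sum_k q_k \frac{\xi_{t+1,k}}{\xi_{t,k}} + \frac{\eps}{Y} \Big) \geq \rho \sum_k q_k \log \frac{\xi_{t+1,k}}{\xi_{t,k}} - \eps \log Y.
\]
That is, $\Phi_{t+1} \leq \Phi_t + \eps \log Y$.

We claim that if $\xi > 0$ and $g$ lies between $1$ and $\xi^{\alpha}$, then
\begin{equation} \label{eqn:iid.pointwise}
\log Y + g \Big( 1 - \frac{Y}{\xi} \Big) \leq \xi - 1 - (1 - \alpha) \psi(\max\{\xi, 1\}).
\end{equation}
The left side is affine in $g$. At $g = 1$ it is at most $\log \xi = \xi - 1 - \psi(\xi)$, and at $g = \xi$ it is at most $\xi - 1$. The given $g$ is a convex combination of $1$ and $\xi$. When $\xi > 1$, the weight of $1$ is at least $1 - \alpha$ because $\xi^{\alpha} \leq 1 - \alpha + \alpha \xi$. This proves the claim.

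With $w = R_{t+1}(q)$ and $g_k$ as in \eqref{eqn:g}, we have $\sum_k w_k g_k (1 - Y/\xi_{t,k}) = 0$. Average \eqref{eqn:iid.pointwise} with the weights $w_k$, and use $\bE_t w = q$ and $\sum_k q_k \xi_{t,k} = 1$. This gives
\[
\bE_t \Phi_{t+1} \leq \Phi_t - \eps (1 - \alpha) \sum_k q_k \psi(\max\{\xi_{t,k}, 1\}).
\]
So $(\Phi_t)$ is a nonnegative supermartingale, which implies survival. The sum over $k$ is almost surely summable in $t$, so $\limsup_t p_{t,k} \leq q_k$ for each $k$. Both vectors lie in $\Delta_K$, and hence $p_t \to q$.

(ii) For a constant portfolio $\lambda^i \neq q$, we have
\[
Z_{t+1}^i = 1 + \eps \sum_k \Big( \frac{\lambda_k^i}{q_k} - 1 \Big) R_{t+1,k}(q).
\]
By linear independence this is not almost surely equal to $1$, so $\Gamma_t^i$ is a positive constant. Now apply Proposition \ref{prop:extinction}.
\end{proof}

\section{Non-existence} \label{sec:nonexistence}

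\begin{theorem}[Markets without survival strategies] \label{thm:nonexistence}
Let $d \geq 1$ be an integer and let $1/(d + 1) < \alpha < 1$. For every $\rho$ sufficiently close to $1$, there are a number $\bar{r} > 0$ and a two-asset market with trivial filtration and dividends
\[
D_{t,k}(z) = c_{t,k} z^{\alpha}, \quad c_{t,k} > 0 \text{ periodic in } t,
\]
with the following property. For every strategy with lag $d$ and every initial share $r_0 \leq \bar{r}$, a single rival has a basic strategy for which the profile is admissible and $r_t \to 0$ exponentially fast.
\end{theorem}

The idea is to use a small asset that pays a dividend only rarely. Just before the payment, the rival multiplies its price by a large factor $L$ at each of $d + 1$ consecutive dates. An investor who cannot react in time sells along the way. In units of the asset's fundamental value, the investor gains an amount of order $L$ from these sales, but misses a dividend of order $L^{\alpha(d+1)}$. An investor who prepares by buying in advance loses to a different, small price move.

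To make this precise, put $\ell = d + 1$. Since $\alpha \ell > 1$, we may fix $L > 1$ with $L^{\alpha \ell} > 2 \ell (L - 1) + 1$. Let
\[
C(\rho) \coloneqq (L - 1) \sum_{j = 0}^{\ell - 1} \rho^{\ell - j} (2 - L^j) + L^{\ell} - L^{\alpha \ell}.
\]
Then $C(1) = 2 \ell (L - 1) + 1 - L^{\alpha \ell} < 0$. We fix any $\rho \in (0, 1)$ with $C(\rho) < 0$.

In the rest of this section, $p_t$ and $\lambda_t$ denote the price and the portfolio weight of asset $1$. Let $m \in (0, \eps)$ be small, and choose an integer $n > \ell$ with
\begin{equation} \label{eqn:n}
\rho^{n - \ell} \leq m.
\end{equation}
We set $c_{t,2} = 1$. We set $c_{t+1,1} = c$ if $n$ divides $t$, and $c_{t+1,1} = \eta$ otherwise. The relative dividend of asset $1$ at date $t + 1$ is then $f_t(p_t)$, where
\[
f_t(p) \coloneqq \frac{c_{t+1,1}\, p^{\alpha}}{c_{t+1,1}\, p^{\alpha} + (1 - p)^{\alpha}}.
\]
The constant $c > 0$ is chosen so that $\eps f_0(m) = m (1 - \rho^n)$. We first take $\eta = 0$, and pass to a small $\eta > 0$ at the end so that \ref{A2} holds.

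Let $(q_t)$ be the $n$-periodic sequence with $q_t = m \rho^{n - t}$ for $1 \leq t \leq n$. In particular, $q_0 = m$. When $\eta = 0$, we have
\begin{equation} \label{eqn:reference}
q_t = \rho q_{t+1} + \eps f_t(q_t) \quad \text{for all } t.
\end{equation}
Along a given price path, put $z_t = \rho p_{t+1} + \eps f_t(p_t) \in (0, 1)$. Then \eqref{eqn:growth} reads $r_{t+1}/r_t = G_t(\lambda_t)$, where, for $\nu \in [0, 1]$,
\begin{equation} \label{eqn:G}
G_t(\nu) \coloneqq \nu \frac{z_t}{p_t} + (1 - \nu) \frac{1 - z_t}{1 - p_t} = 1 + \frac{(\nu - p_t)(z_t - p_t)}{p_t (1 - p_t)} > 0.
\end{equation}

By a {\it deviation} we mean a path $\mathbf{p} = (p_0, \ldots, p_{2n}) \in (0, 1)^{2n+1}$ with $p_0 = p_{2n} = m$ that differs from $(q_0, \ldots, q_{2n})$. Let $\tau$ be the first date at which they differ. A strategy with lag $d$ cannot respond before date $\tau + d$. Accordingly, for $\boldsymbol{\lambda} = (\lambda_0, \ldots, \lambda_{2n-1}) \in [0, 1]^{2n}$ we define
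\[
F_{\mathbf{p}}(\boldsymbol{\lambda}) \coloneqq \prod_{t < \tau + d} G_t(\lambda_t) \prod_{t \geq \tau + d} \max_{\nu \in [0, 1]} G_t(\nu),
\]
where both products are restricted to $0 \leq t < 2n$.

\begin{lemma}[Every plan can be beaten] \label{lem:beaten}
Let $\eta = 0$. If $m$ is sufficiently small, then for every $\boldsymbol{\lambda} \in [0, 1]^{2n}$ there is a deviation $\mathbf{p}$ with $F_{\mathbf{p}}(\boldsymbol{\lambda}) < 1$.
\end{lemma}
\begin{proof}
By \eqref{eqn:reference} and \eqref{eqn:G}, $G_t \equiv 1$ whenever $p_t = q_t$ and $p_{t+1} = q_{t+1}$. Let
\[
v_t \coloneqq \frac{\lambda_t - q_t}{q_t (1 - q_t)}.
\]

{\it Case 1.} $v_t \neq \rho v_{t-1}$ for some $1 \leq t \leq n - 1$. Take $p_t = q_t + h$ and leave the other prices unchanged, so that $\tau = t$. Then $z_{t-1} = q_{t-1} + \rho h$. Since $f_t \equiv 0$, we also have $z_t = q_t$. Hence
\begin{align*}
F_{\mathbf{p}}(\boldsymbol{\lambda}) = G_{t-1}(\lambda_{t-1}) G_t(\lambda_t) &= (1 + \rho v_{t-1} h)(1 - v_t h + O(h^2)) \\
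&= 1 + (\rho v_{t-1} - v_t) h + O(h^2).
\end{align*}
This is less than $1$ for a small $h$ of suitable sign.

{\it Case 2.} $v_t = \rho^t v_0$ for all $0 \leq t \leq n - 1$. Since $v_0 \leq 1/m$, \eqref{eqn:n} gives
\begin{equation} \label{eqn:small.weight}
\lambda_t \leq q_t (1 + \rho^t/m) \leq 2 q_t, \quad n - \ell \leq t \leq n - 1.
\end{equation}
Assume that $m L^{\ell} < 1$, and take
\[
p_{n - \ell + j} = L^j q_{n - \ell + j} = m \rho^{\ell - j} L^j, \quad 0 \leq j \leq \ell,
\]
with $p_t = q_t$ at the other dates. Here $\tau = n - \ell + 1$, so $\tau + d = n$. In the estimates below, $m \downarrow 0$ and the error terms are uniform in $\boldsymbol{\lambda}$ and in $n$ subject to \eqref{eqn:n}.

For $t = n - \ell + j$ with $0 \leq j < \ell$, we have $z_t = L p_t$. So \eqref{eqn:G} and \eqref{eqn:small.weight} give
\[
G_t(\lambda_t) = 1 + \frac{(\lambda_t - p_t)(L - 1)}{1 - p_t} \leq 1 + m \rho^{\ell - j} (2 - L^j)(L - 1) + o(m).
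\]
For $t = n$, observe that $f_0(p)/(1 - f_0(p)) = c\, (p/(1 - p))^{\alpha}$ and that $f_0(m) \to 0$. Hence $f_0(m L^{\ell})/f_0(m) \to L^{\alpha \ell}$. As $\rho^n \leq m$, we obtain
\[
z_n = m \rho^n + \eps f_0(m L^{\ell}) = m L^{\alpha \ell} + o(m).
\]
For small $m$ this is less than $p_n = m L^{\ell}$, so $G_n$ is largest at $\nu = 0$, and
\[
\max_{\nu} G_n(\nu) = 1 + \frac{p_n - z_n}{1 - p_n} = 1 + m (L^{\ell} - L^{\alpha \ell}) + o(m).
\]
All other factors equal $1$. Thus $\log F_{\mathbf{p}}(\boldsymbol{\lambda}) \leq m C(\rho) + o(m)$, which is negative for small $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonexistence}]
Fix $m$ and $n$ as in Lemma \ref{lem:beaten}. For $\eta = 0$, the relatively open sets $\{F_{\mathbf{p}} < 1\}$ cover $[0, 1]^{2n}$. By compactness, finitely many of them do; let $\mathcal{P}$ be the corresponding set of deviations. Each $F_{\mathbf{p}}$ is jointly continuous in $(\boldsymbol{\lambda}, \eta)$. So we can fix $\eta > 0$ and $\sigma < 1$ such that, in the market with this $\eta$,
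\begin{equation} \label{eqn:uniform.loss}
\min_{\mathbf{p} \in \mathcal{P}} F_{\mathbf{p}}(\boldsymbol{\lambda}) \leq \sigma \quad \text{for all } \boldsymbol{\lambda} \in [0, 1]^{2n}.
\end{equation}
This market satisfies \ref{A1} and \ref{A2}. We keep the same sequence $(q_t)$ as a reference path. Choose $\zeta > 0$ such that it and all paths in $\mathcal{P}$ take values in $[\zeta, 1 - \zeta]$, and let $\bar{r} = \zeta^{2n + 2}$.

If $r_0 \leq \bar{r}$, the rival can enforce any of these paths on the dates $0, \ldots, 2n$. Indeed, define recursively $r_{t+1} = r_t G_t(\lambda_t)$, where $\lambda_t$ is prescribed by the investor's strategy, and let the rival put the weight
\[
\lambda_t^2 = \frac{p_t - r_t \lambda_t}{1 - r_t}
\]
on asset $1$. Since $G_t \leq 1/\zeta$, we have $r_t < \zeta$ for $t \leq 2n$, and so $\lambda_t^2 \in (0, 1)$. These quantities, together with the rival's share $1 - r_t$, solve \eqref{eqn:dynamics}. By Lemma \ref{lem:well.posed} they are the outcome of the game.

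Let $\boldsymbol{\lambda}$ be the sequence of weights the investor would choose if the rival enforced the reference path. Pick $\mathbf{p} \in \mathcal{P}$ with $F_{\mathbf{p}}(\boldsymbol{\lambda}) \leq \sigma$, and let the rival enforce $\mathbf{p}$ instead. By induction, the portfolios of both players before date $\tau$ are the same in the two plays. Since the investor's strategy has lag $d$, the investor's weights before date $\tau + d$ are still given by $\boldsymbol{\lambda}$. Therefore
\[
r_{2n} \leq F_{\mathbf{p}}(\boldsymbol{\lambda})\, r_0 \leq \sigma r_0.
\]

At date $2n$ the price is again $m$ and the share is again at most $\bar{r}$. The market is periodic, and \eqref{eqn:uniform.loss} holds for all $\boldsymbol{\lambda}$. So the construction can be repeated on each subsequent block of length $2n$, whatever the earlier history. We obtain
\[
r_t \leq \zeta^{-2n} \sigma^{\lfloor t/(2n) \rfloor} r_0, \quad t \geq 0.
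\]
The rival's portfolios form a nonrandom sequence, which is a basic strategy, and all prices are strictly positive.
\end{proof}

\begin{corollary}[Failure of the Kelly rule] \label{cor:basic}
For every $\alpha \in (0, 1)$, there is a market with dividends $c_{t,k} z^{\alpha}$ that has no basic survival strategy. If $\alpha \leq 1/2$, this market has a survival strategy, but its unique Kelly rule can be driven out exponentially fast.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:nonexistence} with $d + 1 > 1/\alpha$, and recall that a basic strategy has lag $d$. The second statement uses Proposition \ref{prop:Kelly}(i) and Theorem \ref{thm:existence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Theorem \ref{thm:existence} and the case $d = 1$ of Theorem \ref{thm:nonexistence}. Part (ii) follows from \cite{AEHX11} and Corollary \ref{cor:basic}.
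\end{proof}

\begin{remark}[Affine dividends] \label{rmk:affine}
The construction for $d = 1$ also works with $D_{t,1}(z) = c_{t,1} (m + z)$ and $D_{t,2} \equiv 1$. The only change is that $f_0(m L^2)/f_0(m)$ tends to $(1 + L^2)/2$ instead of $L^{2\alpha}$. Then $C(1) = 4(L - 1) + 1 - (1 + L^2)/2$, which is negative for $L = 8$. Thus long-lived assets with affine dividends need not admit a survival strategy, in contrast with the short-lived assets of \cite{ETVZ23}.
\end{remark}

\section{Conclusion} \label{sec:conclusion}
For long-lived assets, survival can always be guaranteed up to dividend elasticity $1/2$, and not beyond. Once there is any feedback, such a guarantee requires the investor to react to the play of the others. We end with three questions that our results leave open.
\begin{enumerate}
\item[1.] The threshold $1/2$ is sharp when $\rho$ ranges over $(0, 1)$, but the counterexample takes $\rho$ close to $1$. What is the critical elasticity for a fixed $\rho$?
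\item[2.] Theorem \ref{thm:nonexistence} shows that the critical elasticity for strategies with lag $d$ is at most $1/(d + 1)$. Is this bound attained for $d \geq 2$, as it is for $d = 1$?
\item[3.] The rival in Section \ref{sec:nonexistence} is chosen with knowledge of the investor's strategy, as Definition \ref{def:survival} permits. Does the threshold change if the investor may randomize privately?
\end{enumerate}

\appendix

\section{Proof of Proposition \ref{prop:Kelly}} \label{app:Kelly}
Let $\Sigma = \{q \in \Delta_K : q_k \geq c_0 \text{ for all } k\}$. This set is nonempty because $c_0 \leq \delta \leq 1/K$. If $q$ is $\cF_t$-measurable with values in $\Sigma$, then \eqref{eqn:R.lower} gives
\begin{equation} \label{eqn:invariance}
\bE_t R_{t+1,k}(q) \geq \delta c_0^{\alpha} \geq c_0.
\end{equation}
In an i.i.d.~market, $q \mapsto \bE R_1(q)$ is therefore a continuous map of $\Sigma$ into itself. Brouwer's theorem proves (ii).

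For (i) we may assume $\alpha = 1/2$, since \ref{A1} weakens as $\alpha$ increases. Let $\mathcal{Q}$ be the set of adapted $\Sigma$-valued processes, identified up to null sets. It is complete for the Thompson metric \cite{T63}
\[
\operatorname{dist}(q, \tilde{q}) \coloneqq \sup_{t, k} \| \log q_{t,k} - \log \tilde{q}_{t,k} \|_{\infty}.
\]
By \eqref{eqn:invariance}, the formula
\[
(Uq)_t \coloneqq \sum_{j \geq 0} \eps \rho^j\, \bE_t R_{t+j+1}(q_{t+j})
\]
defines a map of $\mathcal{Q}$ into itself. Its fixed points satisfy \eqref{eqn:Kelly}. Conversely, every Kelly rule lies in $\mathcal{Q}$ by \eqref{eqn:c0}, and iterating \eqref{eqn:Kelly} shows that it is a fixed point of $U$. It remains to show that $U$ is a contraction.

Let $q, \tilde{q} \in \mathcal{Q}$ and $H = \exp(\operatorname{dist}(q, \tilde{q})) \geq 1$. Write $w = R_{t+1}(q_t)$ and $\bar{w} = \bE_t w$. In \eqref{eqn:g} with $p = \tilde{q}_t$, every $g_k$ lies in $[H^{-1/2}, H^{1/2}]$. Hence
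\[
R_{t+1,k}(\tilde{q}_t) \leq \frac{H w_k}{1 + (H - 1) w_k}.
\]
The right side is concave in $w_k$. Also, $1 + (H - 1) \bar{w}_k \geq H^{\bar{w}_k} \geq H^{c_0}$ by \eqref{eqn:invariance}. So the conditional Jensen inequality gives
\[
\bE_t R_{t+1,k}(\tilde{q}_t) \leq H^{1 - c_0}\, \bE_t R_{t+1,k}(q_t).
\]
It follows that $(U\tilde{q})_{t,k} \leq H^{1 - c_0} (Uq)_{t,k}$. Exchanging $q$ and $\tilde{q}$, we conclude that
\[
\operatorname{dist}(Uq, U\tilde{q}) \leq (1 - c_0) \operatorname{dist}(q, \tilde{q}).
\]
Banach's fixed point theorem completes the proof. \qed

\end{document}
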